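\documentclass[amsmath,amssymb,aps,nofootinbib,notitlepage]{revtex4-1}
\usepackage{slashed}
\newcommand{\ah}{\hat\alpha}
\newcommand{\mt}{\tilde m}
\begin{document}
\title{Generalized quantum electrodynamics: two-loop magnetic moment and its leading logarithms to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The anomalous magnetic moment in Podolsky's generalized quantum electrodynamics has been known only at one loop. We extend it to higher orders, at leading power in the ratio of the lepton mass $m$ to the Podolsky mass $m_P$. A background-field calculation gives the two-loop graphs with two heavy photons in closed form, for an arbitrary heavy propagator. Their kernel was previously available only through expansions and a fit. Together with known single-insertion kernels, this yields the complete two-loop Podolsky correction. We then sum the leading logarithms of $m_P/m$ to all orders in elementary functions and determine every logarithmic term at three loops. At the one-loop bound $m_P=37.6$ GeV, the new terms reduce the shift of the electron anomaly by $15\%$. Finally, the muon anomaly gives $m_P\geq109$ GeV at two loops, and a tree-level reading of the LEP contact-interaction limits gives $m_P\geq2.1$ TeV.
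\end{abstract}
\maketitle

\section{Introduction}

Lepton magnetic moments are measured so precisely that they test electrodynamics at distances far below the Compton wavelength. A simple way to modify the theory at such distances, while keeping linearity and Lorentz and gauge invariance, is to add a higher derivative term to the Maxwell Lagrangian. This proposal of Bopp and Podolsky \cite{BP} defines generalized quantum electrodynamics $(GQED_4)$. It has one new parameter, the mass $m_P$, and its photon propagator is that of Lee and Wick \cite{LW}.

The one-loop structure of $GQED_4$ is well understood. Bufalo, Pimentel and Zambrano renormalized the theory and computed the electron anomaly \cite{BPZ}. Montenegro \cite{M} treated the same order in the Heisenberg picture, found a finite self-energy and vertex, and obtained $m_P\geq37.595$ GeV. Other studies of the anomaly in this and related models also stop at or before one loop \cite{TN,ACF}. However, the one-loop shift contains no logarithm of $m_P/m$, while each further loop brings one. The neglected terms are therefore much larger than $\alpha/\pi$ suggests.

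Part of what is needed exists in the literature on hadronic vacuum polarization. Graphs with one massive photon are known at two loops \cite{BR,Krause} and at three loops \cite{KLMS,BLP}. They do not suffice for $GQED_4$, because graphs with several heavy photons contribute at the same power $m^2/m_P^2$. The two-loop graphs with two massive photons are contained in the computer-generated expansions of Kurz, Liu, Marquard and Steinhauser \cite{KLMS}, valid for nearly equal or widely separated masses. Balzani, Laporta and Passera \cite{BLP} fitted an approximate space-like kernel to those expansions. For the logarithms, the closest work is the renormalization group analysis of the electroweak contribution by Degrassi and Giudice \cite{DG} and by Czarnecki, Marciano and Vainshtein \cite{CMV}, whose method we adopt.

We obtain four results that, to our knowledge, are new. They are the exact leading-power kernel for two heavy photons \eqref{H}, the complete two-loop Podolsky shift \eqref{two}, its leading logarithms to all orders \eqref{LL}, and its three-loop logarithms \eqref{three}, which include graphs with two and three heavy photons.

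The paper proceeds as follows. Section \ref{form} fixes the renormalization conditions and states the published results we use. Section \ref{meth} sets up the perturbative method. Section \ref{fourth} evaluates the self-energy and vertex insertions at order $e^4$, and section \ref{high} treats the higher orders. We compare with experiment in section \ref{mag} and conclude in section \ref{concl}. Appendix \ref{appa} contains the longest calculation and Appendix \ref{appb} the independent checks.

\section{Formalism}\label{form}

We use the Euclidean metric, with $\{\gamma_\mu,\gamma_\nu\}=2\delta_{\mu\nu}$, and one charged lepton:
\begin{equation}
\mathcal L=\frac14F_{\mu\nu}F_{\mu\nu}+\frac{1}{2m_P^2}(\partial_\mu F_{\mu\nu})^2+\bar\psi(\slashed\partial+ie\slashed A+m_0)\psi .
\end{equation}
In the non-mixing Feynman gauge of \cite{M}, the photon propagator is $\delta_{\mu\nu}D(k^2)$ with
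\begin{equation}\label{prop}
D(x)=\frac1x+d(x),\qquad d(x)=\frac{\epsilon}{x+m_P^2},\qquad \epsilon=-1 .
\end{equation}
The power of $\epsilon$ counts the heavy lines of a graph. The heavy pole has negative residue, but for $m\ll m_P$ it cannot go on shell in the graphs below, so no contour prescription is needed.

A graph with $n_\psi$ external fermions, $n_A$ external photons and $I$ internal photons has superficial degree of divergence $4-\frac32n_\psi-n_A-2I$. With gauge invariance, this leaves the one-loop $F^2$ term as the only infinite counterterm, as noted in \cite{M}. We define $e$ and $m_P$ by writing the full inverse transverse propagator as
\begin{equation}\label{scheme}
x\,[\,1+x/m_P^2-\hat\Pi(x)\,],\qquad \hat\Pi(0)=0,
\end{equation}
and we let $m$ be the pole mass. Our notation is
\begin{equation}
\ah=\frac{\alpha}{\pi},\qquad b=\frac{m}{m_P},\qquad L=\ln\frac{m_P^2}{m^2},\qquad \delta a=a_{GQED_4}-a_{QED_4}.
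\end{equation}
Terms of order $b^4$, times powers of $L$, are dropped throughout.

We take two sets of results from the literature. First, the part of the anomaly linear in $\epsilon$ is $\epsilon\sum_n\ah^nK_n$, where $K_n$ is the $n$-loop hadronic kernel at $s=m_P^2$:
\begin{subequations}\label{K}
\begin{align}
K_1&=\frac{b^2}{3},\qquad K_2=b^2\Big[\frac{223}{27}-\frac{2\pi^2}{3}-\frac{23}{18}L\Big],\label{K2}\\
K_3&=b^2\Big[\frac{359}{72}L^2+\Big(\frac{1301}{144}-\frac{19\pi^2}{9}\Big)L+O(L^0)\Big].\label{K3}
\end{align}
\end{subequations}
Here $K_2$ is $K^{(2a)}$ of \cite{BR,Krause}, and $K_3$ is $K^{(3a)}$ of \cite{KLMS}, called $K^{(6a)}$ in \cite{BLP}. Both include closed loops of the external lepton.

Second, suppose that a dipole term or an axial-axial contact interaction is generated at the scale $m_P$. The leading photonic correction changes their contributions to the anomaly according to \cite{DG,CMV}\footnote{In units of $\ah LG_\mu m^2/(8\sqrt2\pi^2)$, the first line of Eq.~(7) of \cite{CMV} at $1-4s_W^2=0$ equals $-215/18$. This is the sum of $-20/3$ from the $W$-induced dipole, $-3$ from the electron triangle, and $-41/18$ from the muon's own axial interaction.}
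\begin{equation}\label{input}
\text{dipole:}\quad 1\to1-2\ah L,\qquad\qquad \text{axial:}\quad-\frac53\to-\frac53-\frac{41}{18}\ah L .
\end{equation}

\section{Background-field perturbative method}\label{meth}

In this section all photon lines carry a propagator $d(x)$ that is smooth at $x=0$ and varies only on a scale $M^2\gg m^2$. We write $d_0=d(0)$ and assume for now that $d=O(x^{-2})$ at infinity. Following Schwinger and Sommerfield \cite{SS}, we read the anomaly from the mass operator in a constant field.

Let $P_\mu$ be the covariant momentum, and define
\begin{equation}
f_{\mu\nu}=[P_\mu,P_\nu],\qquad \Phi=\tfrac12f_{\mu\nu}\gamma_\mu\gamma_\nu=\slashed P^2-P^2,\qquad T(q)=\tfrac12\{\slashed q,\Phi\},\qquad \mt=im .
\end{equation}
The matrix $T(q)$ has rank three in the Clifford algebra. It equals $\gamma_5\gamma_\mu\tilde f_{\mu\nu}q_\nu$, with $\tilde f$ proportional to the dual of $f$. We represent operators by their Weyl symbols. To first order in $f$, symbols multiply as $X\star Y=XY+\frac12f_{\mu\nu}\partial_\mu X\partial_\nu Y$, and $(\slashed P-\mt)^{-1}$ has the symbol
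\begin{equation}\label{S}
S(q)=\frac{\slashed q+\mt}{q^2-\mt^2}-\frac{T(q)+\mt\Phi}{(q^2-\mt^2)^2}.
\end{equation}

The full inverse propagator is $\slashed P-\mt_0-\Sigma$. Each graph of $\Sigma$ is a product of factors $\gamma_\alpha$, $S$ (with the bare mass) and $d$, taken with a plus sign. Each loop carries $(\ah/4)\int_k$, where $\int_k=\int d^4k/\pi^2$. Counting $p$ and $m$ as first order and $f$ as second order, we expand through third order:
\begin{equation}\label{exp}
\Sigma=A_0\slashed p+B_0\mt_0+A_1p^2\slashed p+B_1\mt_0p^2+C_0\mt_0\Phi+E_0T(p)+\ldots
\end{equation}
The omitted terms $\mt_0^2\slashed p$ and $\mt_0^3$ affect only the mass and the residue. The term $f_{\mu\nu}\gamma_\mu P_\nu\propto[\slashed P,\Phi]$ vanishes between solutions of $\slashed P\psi=\mt\psi$.

Between such solutions $P^2\to\mt^2-\Phi$ and $T\to\mt\Phi$. The Dirac equation becomes $(\slashed P-\mt-\kappa\mt\Phi)\psi=0$, where
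\begin{equation}\label{kappa}
\kappa=\frac{E_0-A_1+(m_0/m)(C_0-B_1)}{1-A_0},\qquad \frac{m_0}{m}=\frac{1-A_0}{1+B_0}.
\end{equation}
Its square is $P^2+(1-2\kappa\mt^2)\Phi=\mt^2$. The anomaly is therefore
\begin{equation}\label{anom}
a=2m^2\kappa,\qquad \kappa=\frac{\ah}{4}\kappa_1+\frac{\ah^2}{16}\kappa_2+\ldots
\end{equation}

The coefficients in \eqref{exp} follow from expanding the fermion propagators in $p$ and $m$ as distributions, which is a form of the large-mass expansion \cite{asy}. In particular, $\Box\,q^{-2}=-4\pi^2\delta^4(q)$ supplies the region in which one fermion line is soft. We need at most one power of $m$. The only non-integrable term at that order is $\mt\Phi/q^4$, and it always drops out through $\gamma_\alpha\Phi\gamma_\alpha=0$. At two loops the third-order integrands scale as $k^{-6}$ when all eight momentum components are small, so that region is suppressed by a further $m^2/M^2$.

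Consider now one photon spanning a line with the symbol $\slashed q\,h_1(q^2)+\mt h_2(q^2)+T(q)h_3(q^2)$, plus any terms of rank two. Contracting with $\gamma_\alpha\cdots\gamma_\alpha$ gives
\begin{equation}\label{outer}
\Sigma=\int_q d\big((q-p)^2\big)\,[-2\slashed q\,h_1+4\mt h_2+2T(q)h_3].
\end{equation}
The angular average of $d((q-p)^2)$ is $d+\frac{p^2}{8}\Box d+\frac{p^4}{192}\Box^2d+\ldots$, where $\Box d=4(xd)''$ and $x=q^2$. We write $q_\mu h_1$ as a gradient and integrate by parts. In the $h_3$ term we need only the linear part $-2p\cdot q\,d'$. We find $C_0=0$ and
\begin{equation}\label{lemma}
A_1=-\frac13\int_0^\infty\! dx\,(x^2h_1)'(xd)'',\qquad B_1=2\int_0^\infty\! dx\,xh_2\,(xd)'',\qquad E_0=-\int_0^\infty\! dx\,x^2h_3\,d' .
\end{equation}

At one loop $h_1=h_2=1/x$ and $h_3=-1/x^2$. Hence $A_1=d_0/3$, $B_1=-2d_0$, $E_0=-d_0$ and $\kappa_1=2d_0/3$. This gives $a=\ah m^2d_0/3$, in agreement with $K_1$. With axial vertices $B_1$ changes sign, and $1/3$ becomes the $-5/3$ of \eqref{input}.

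\section{Radiative corrections in fourth order}\label{fourth}

The six two-loop vertex graphs without a closed fermion loop come from two graphs of $\Sigma$, the nested one and the crossed one. We express both through
\begin{equation}
J=\int_0^\infty dy\,d(y),\qquad N_n(x)=\frac{1}{x^{n+1}}\int_0^xdy\,y^nd(y),\qquad xN_n'=d-(n+1)N_n .
\end{equation}

\subsection{Self-energy insertion}

To first order in $m$, the inner loop has the symbol $\slashed qA(x)+\mt B(x)+T(q)E(x)$. Let $x_>$ and $x_<$ be the larger and the smaller of $q^2$ and $k^2$. The angular averages $\langle(q+k)^{-2}\rangle=1/x_>$ and $\langle\ln(q+k)^2\rangle=\ln x_>+x_</(2x_>)$, with their $q$-gradients, give
\begin{equation}\label{ABE}
A(0)=-J,\quad A'=2N_1-2N_2,\qquad B(0)=4J,\quad B'=-4N_1,\qquad E=-2N_1 .
\end{equation}

We must multiply by $S$ on both sides. For any function $h$, the operator $\slashed Ph(\slashed P^2)$ has the symbol $\slashed qh+Th'$. The massless part of the inner loop is thus $\slashed PA(\slashed P^2)+T(E-A')$. Since $T(q)$ commutes with $\slashed q$, the dressed line has
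\begin{equation}
h_1=\frac Ax,\qquad h_2=\frac{2A+B}{x},\qquad h_3=\Big(\frac Ax\Big)'+\frac{E-A'}{x}=\frac{xE-A}{x^2}.
\end{equation}
Its terms of order $\mt f$ have rank two and do not contribute. Inserting these functions in \eqref{lemma} and integrating by parts, we obtain
\begin{equation}
E_0-A_1-B_1=\frac{16}{3}Jd_0+\int_0^\infty dx\,d\,\Big[(xE-A)'+\frac x3(xA)'''-2x(2A+B)''\Big].
\end{equation}
By \eqref{ABE}, the three terms in the bracket are $2N_2-2d$, $\frac23d-2N_2$ and $8d-24N_2$. The nested graph therefore contributes
\begin{equation}\label{nested}
\kappa_2^{\Sigma}=\frac{16}{3}Jd_0+\int_0^\infty dx\,d\,\Big[\frac{20}{3}d-24N_2\Big].
\end{equation}

\subsection{Vertex insertion}

The crossed graph is
\begin{equation}\label{cross}
\int_k\int_l d(k^2)\,d(l^2)\;\gamma_\alpha S(p+k)\star\gamma_\beta S(p+k+l)\star\gamma_\alpha S(p+l)\gamma_\beta .
\end{equation}
Appendix \ref{appa} evaluates its contribution to $E_0-A_1+C_0-B_1$, with the result
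\begin{equation}\label{crossed}
\kappa_2^{\Gamma}=\frac43Jd_0+\int_0^\infty dx\,d\,\Big[\frac{10}{3}d-4N_1-4N_2\Big].
\end{equation}

\subsection{Renormalized sum}

The mass and wave-function factors in \eqref{kappa} add a product of one-loop coefficients to $\kappa_2$, namely
\begin{equation}
A_0\kappa_1-(A_0+B_0)(C_0-B_1)=-\frac23Jd_0-6Jd_0=-\frac{20}{3}Jd_0 .
\end{equation}
This cancels the $J$ terms of \eqref{nested} and \eqref{crossed}, as renormalizability requires. By \eqref{anom}, the two-heavy-photon contribution to the anomaly is $\ah^2H[d]$, with
\begin{equation}\label{H}
\boxed{\;H[d]=m^2\int_0^\infty dx\,d(x)\bigg[\frac54\,d(x)-\frac12\int_0^1dt\,(t+7t^2)\,d(tx)\bigg].\;}
\end{equation}
This expression converges for $d=O(1/x)$. We may thus apply it to \eqref{prop} by subtracting an auxiliary pole and sending its mass to infinity. We use
\begin{equation}\label{zeta}
\int_0^1dt\,t^n\int_0^\infty\frac{dx}{(1+x)(1+tx)}=\int_0^1dt\,\frac{t^n\ln t}{t-1}=\frac{\pi^2}{6}-\sum_{j=1}^n\frac1{j^2}
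\end{equation}
and find
\begin{equation}\label{H0}
H=b^2H_0,\qquad H_0=\frac54-\frac12\Big(\frac{\pi^2}{6}-1\Big)-\frac72\Big(\frac{\pi^2}{6}-\frac54\Big)=\frac{49}{8}-\frac{2\pi^2}{3}.
\end{equation}

The remaining graph of order $\epsilon^2$ has a fermion bubble between two heavy lines. It is the one-loop graph with the propagator $x\hat\Pi(x)/(x+m_P^2)^2$. The one-loop weight multiplying a propagator falls as $m^4dx/x^2$ for $x\gg m^2$, so this graph is of order $b^4L^2$. The complete fourth-order shift is then $\ah^2(H-K_2)$, that is,
\begin{equation}\label{two}
\delta a^{(4)}=\ah^2b^2\Big[\frac{23}{18}L-\frac{461}{216}\Big].
\end{equation}
The $\pi^2$ terms cancel between the graphs with one and with two heavy photons.

The same argument covers Lagrangians with more derivatives. If $d(x)=\sum_i\epsilon_i/(x+M_i^2)$ with all $M_i\gg m$, the fourth-order shift is $\ah^2\{H[d]+\sum_i\epsilon_iK_2(M_i)\}$.

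\section{Radiative corrections in higher orders}\label{high}

\subsection{Leading logarithms}

Below $m_P$ the theory is $QED_4$ with local operators of order $1/m_P^2$. We use the equations of motion, Fierz identities, $C$, $P$, and the chiral symmetry that perturbation theory has at $m=0$. Three operators remain: the dipole $m\bar\psi\sigma_{\mu\nu}F_{\mu\nu}\psi$ and two contact interactions. We normalize the latter by their exchange amplitude
\begin{equation}
\frac{e^2}{m_P^2}\big[c_V\,\gamma_\alpha\otimes\gamma_\alpha+c_A\,\gamma_\alpha\gamma_5\otimes\gamma_\alpha\gamma_5\big].
\end{equation}
Let $\ah b^2w$ be the anomaly given by the tree-level dipole plus the one-loop graphs of the contact terms. This is the scheme-independent effective coefficient familiar from $b\to s\gamma$ \cite{BMMP}. With the evolution variable $d\sigma=-[\alpha(\mu)/\pi]\,d\ln\mu^2$, the leading-order renormalization group equations are linear with constant coefficients \cite{DG,CMV}. We now fix these coefficients for our theory.

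Closing either vector current into a loop gives $-\frac23c_V$ in $dc_V/d\sigma$. The Fierz-exchanged loop has half this weight and acts on the equal-chirality coefficient, so it gives $-\frac13(c_V+c_A)$. At zero external momenta, the box and crossed box have the Dirac structure
\begin{equation}
k^{-4}\,\gamma_\alpha\slashed k\gamma_\beta\otimes(\gamma_\beta\slashed k\gamma_\alpha-\gamma_\alpha\slashed k\gamma_\beta)\;\to\;-3k^{-2}\,\gamma_\alpha\gamma_5\otimes\gamma_\alpha\gamma_5
\end{equation}
after angular averaging. They generate
\begin{equation}\label{box}
\delta c_A=-\frac34\,\ah\,m_P^2\int dx\,D(x)^2 .
\end{equation}
For $D=1/x+c_V/m_P^2$, the logarithmic term gives $dc_A/d\sigma=-\frac32c_V$. Multiplying by $\gamma_5\otimes\gamma_5$ gives the same mixing of $c_A$ into $c_V$. Including the dipole exponent from \eqref{input}, we have
\begin{equation}\label{RG}
\frac{dc_V}{d\sigma}=-c_V-\frac{11}{6}c_A,\qquad \frac{dc_A}{d\sigma}=-\frac32c_V,\qquad \frac{dw}{d\sigma}=-2w-\beta_Vc_V-\beta_Ac_A .
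\end{equation}

The initial values follow from \eqref{scheme}. For $x\sim m_P^2$, the leading logarithm of $\hat\Pi$ is $\ah L/3$. The dressed exchange is then
\begin{equation}
\frac{\eta e^2}{x(1+\eta x/m_P^2)},\qquad \eta=\frac{\alpha(m_P)}{\alpha}=\frac{1}{1-\ah L/3}.
\end{equation}
Expanding in $x$ gives $c_V=-\eta^2$, $c_A=0$ and $w=c_V/3$ at $\sigma=0$. The evolution ends at $\mu=m$, where $\sigma=3\ln\eta$.

The two-loop logarithms in \eqref{K2} and \eqref{input} determine the remaining constants:
\begin{equation}
\frac29-\frac23-\beta_V=-\frac{23}{18},\qquad \frac{10}{3}-\beta_A=-\frac{41}{18},
\end{equation}
where $2/9$ comes from expanding $\eta^2/3$. Hence $\beta_V=5/6$ and $\beta_A=101/18$. As substitution confirms, the solution of \eqref{RG} is
\begin{equation}
\begin{aligned}
c_V&=-\eta^2e^{-\sigma/2}\Big[\cosh\sqrt3\sigma-\frac{\sinh\sqrt3\sigma}{2\sqrt3}\Big],\qquad c_A=\frac{\sqrt3}{2}\,\eta^2e^{-\sigma/2}\sinh\sqrt3\sigma,\\
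w&=-\eta^2\Big\{e^{-\sigma/2}\Big[\frac{121}{9}\cosh\sqrt3\sigma-7\sqrt3\sinh\sqrt3\sigma\Big]-\frac{118}{9}e^{-2\sigma}\Big\}.
\end{aligned}
\end{equation}
The sum of all terms $b^2\ah^{n+1}L^n$ is therefore $\delta a_{LL}=-\frac13\ah b^2R(\eta)$, where
\begin{equation}\label{LL}
\boxed{\;R(\eta)=\sqrt\eta\,\Big[\frac{121}{3}\cosh\big(3\sqrt3\ln\eta\big)-21\sqrt3\,\sinh\big(3\sqrt3\ln\eta\big)\Big]-\frac{118}{3\eta^4}.\;}
\end{equation}
Its expansion is $R=1-\frac{23}{2}\ln\eta+\frac{1123}{8}\ln^2\eta-\frac{8711}{48}\ln^3\eta+\ldots$, or
\begin{equation}\label{series}
R=1-\frac{23}{6}\ah L+\frac{359}{24}(\ah L)^2-\frac{719}{432}(\ah L)^3+\ldots
\end{equation}
We did not use $K_3$ to obtain this series. Its third term reproduces the coefficient $359/72$ in \eqref{K3}, which comes from a direct three-loop calculation.

\subsection{Subleading logarithm in sixth order}

At three loops, the terms linear in $\epsilon$ give $-K_3$. The terms nonlinear in $\epsilon$ first enter the matching at relative order $\ah$. By \eqref{H0} and \eqref{box}, their values at $\sigma=0$ are
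\begin{equation}\label{match}
\delta w=\ah H_0,\qquad \delta c_A=-\frac34\ah,\qquad \delta c_V=0 .
\end{equation}
The last equality holds because the box is purely axial, and because heavy vertex and wave-function corrections to a heavy exchange cancel at zero momentum by the Ward identity.

Matching coefficients contain no $L$ when they are written in terms of parameters renormalized at $m_P$. A factor $L$ at the next order can thus arise only from the evolution or from the on-shell subtraction of a bubble in a hard photon line. We list these contributions in units of $\ah^3b^2L$.

The evolution of \eqref{match} under \eqref{RG} gives $-2H_0+\frac34\beta_A=-2H_0+\frac{101}{24}$.

The subtraction changes a hard propagator by
\begin{equation}
\frac{\ah L}{3}\,xD^2=\frac{\ah L}{3}\Big[\frac1x+\frac{2\epsilon}{x+m_P^2}+\frac{\epsilon^2x}{(x+m_P^2)^2}\Big].
\end{equation}
In the one-loop graph only the heavy part at $x=0$ matters, and it is linear in $\epsilon$. In a two-loop graph whose other photon is massless, only the last term is nonlinear. Since $x/(x+m_P^2)^2$ is the $m_P^2$-derivative of $m_P^2/(x+m_P^2)$, this term contributes $\frac{1}{3b^2}\,\partial(m_P^2K_2)/\partial m_P^2=-\frac{23}{54}$.

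If the other photon is heavy, the last two terms both count. At $\epsilon=-1$ they amount to $\delta d=\frac{\ah L}{3}(1-m_P^2\,\partial/\partial m_P^2)\,d$. Since $H$ is quadratic in $d$ and proportional to $1/m_P^2$, they contribute $\frac13(2+1)H_0=H_0$.

The three contributions add up to $\frac{101}{24}-\frac{23}{54}-H_0=\frac{2\pi^2}{3}-\frac{253}{108}$. Together with $-K_3$, this gives
\begin{equation}\label{three}
\delta a^{(6)}=\ah^3b^2\Big[-\frac{359}{72}L^2+\Big(\frac{25\pi^2}{9}-\frac{4915}{432}\Big)L+O(L^0)\Big].
\end{equation}

\section{The magnetic moments of the electron and muon}\label{mag}

Collecting \eqref{two}, \eqref{LL} and \eqref{three}, we arrive at the main result,
\begin{equation}\label{main}
\boxed{\;\delta a=-\frac{\alpha}{3\pi}\frac{m^2}{m_P^2}\Big[R(\eta)+\frac{461}{72}\ah+\Big(\frac{4915}{144}-\frac{25\pi^2}{3}\Big)\ah^2L+O(\ah^2,\ah^3L^2)\Big].\;}
\end{equation}
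The one-loop approximation replaces the bracket by $1$. For the electron at $m_P=37.595$ GeV we have $L=22.41$, and the bracket is $1-0.185+0.035=0.850$ through three loops.

The muon is the more sensitive probe. At two loops we must add the electron bubble, which contributes $\ah\,[\frac23\ln(m_\mu^2/m_e^2)-\frac13]$ to the bracket, by Eq.~(8) of \cite{Krause}. Tau and hadronic bubbles are probed at momenta of order $m_\mu$, and we neglect them. Thus
\begin{equation}\label{muon}
\delta a_\mu=-\frac{\alpha}{3\pi}\frac{m_\mu^2}{m_P^2}\Big\{1-\ah\Big[\frac{23}{6}\ln\frac{m_P^2}{m_\mu^2}-\frac23\ln\frac{m_\mu^2}{m_e^2}-\frac{437}{72}\Big]\Big\}.
\end{equation}
The world average \cite{FNAL} and the 2025 Standard Model value, which uses lattice input for the hadronic vacuum polarization, differ by $a_\mu^{exp}-a_\mu^{SM}=38(63)\times10^{-11}$ \cite{WP}. The one-sided Gaussian $95\%$ limit is $\delta a_\mu\geq-65.6\times10^{-11}$. The one-loop formula would give $m_P\geq115$ GeV. The brace in \eqref{muon} equals $0.907$ at the limit, so the two-loop bound is
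\begin{equation}
m_P\geq109\ \text{GeV}.
\end{equation}
This is about three times the bound of \cite{BPZ,M}. The gain comes from the muon data, while the two-loop term removes a $5\%$ overestimate.\footnote{Ref.~\cite{TN} quotes $409$ GeV from the electron anomaly. We cannot reproduce this value: at that mass $|\delta a_e|\approx10^{-15}$, about a hundredth of the experimental uncertainty.}

Scattering data are more restrictive. For $s\ll m_P^2$, the propagator \eqref{prop} replaces $e^2/s$ by $e^2/s+e^2/m_P^2$. This is a constructively interfering vector-vector contact term with $4\pi/\Lambda^2=e^2/m_P^2$. For that model, the combined LEP analysis of $e^+e^-\to\ell^+\ell^-$ gives $\Lambda\geq24.6$ TeV at $95\%$ confidence \cite{LEP}. If only the photon propagator is modified, it follows that
\begin{equation}
m_P=\sqrt\alpha\,\Lambda\geq2.1\ \text{TeV}.
\end{equation}
This is a tree-level translation of a published limit and involves no new fit. It exceeds the Bhabha bound of about $370$ GeV in \cite{BPS}, and it is of the same order as the limits known for the Lee-Wick Standard Model \cite{UZ}. It implies $|\delta a_\mu|<2\times10^{-12}$, well below the present sensitivity.

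\section{Conclusions and Outlook}\label{concl}

We have carried the Podolsky correction to the anomalous magnetic moment beyond one loop. At order $m^2/m_P^2$, it is now known completely at two loops, up to a constant at three loops, and to leading logarithmic accuracy at every order. The main step was the functional \eqref{H}. Since it holds for any heavy propagator, it also applies to other higher derivative models. At leading power, it replaces the fitted kernel of \cite{BLP} for two vacuum polarization insertions on different photon lines.

Our results are perturbative and do not address the unitarity or stability of $GQED_4$. We have not computed the three-loop constant, which requires three-loop vacuum integrals with several heavy lines. Summing the subleading logarithms to all orders would further require the three-loop mixing of the axial contact term into the dipole.

\appendix

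\section{Calculation of the crossed graph}\label{appa}

Put $q_1=p+k$, $q_2=p+k+l$ and $q_3=p+l$. Derivatives act on $p$ and are evaluated at $p=0$. We define
\begin{equation}
\Delta_i=\frac1{q_i^2},\qquad s_i=q_i\Delta_i,\qquad g_i=\partial\Delta_i=-2q_i\Delta_i^2,\qquad \delta_i=\pi^2\delta^4(q_i).
\end{equation}
Then $\partial^\mu s_i^\nu=\Delta_i(\delta^{\mu\nu}-2q_i^\mu q_i^\nu\Delta_i)$, $\partial\cdot s_i=2\Delta_i$ and $\Box s_i=2g_i$. The distribution $\partial^\mu g_i^\nu$ is its spherical principal value minus $\delta^{\mu\nu}\delta_i$. At $p=0$ we write $x=k^2$, $y=l^2$, $z=(k+l)^2$, $u=k\cdot l$ and
\begin{equation}
G=xy-u^2,\quad W=\Delta_1\Delta_2\Delta_3,\quad Y=\sum_{i<j}\Delta_i\Delta_j,\quad \mathcal U=\frac{\delta_1}{y}+\frac{\delta_3}{x},\quad \mathcal V=\frac{\delta_2}{x}.
\end{equation}
For distinct $a,b,c$ one has
\begin{equation}\label{gram}
\Delta_a(q_a\cdot q_b)(q_a\cdot q_c)=q_b\cdot q_c-\theta_aG\Delta_a,\qquad \theta_1=\theta_3=1,\quad\theta_2=-1 .
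\end{equation}

All coefficients below are integrands for $\int_k\int_ld(x)d(y)$, averaged over common rotations of $k$ and $l$. In this integral $\mathcal U$ gives $2Jd_0$ and $\mathcal V$ gives $\int dx\,d^2$. The required part of \eqref{S} is $\slashed s_i+\mt\Delta_i+\frac12T(g_i)-\mt\Phi\Delta_i^2$.

Let $[X_1,X_2,X_3]=\gamma_\alpha X_1\gamma_\beta X_2\gamma_\alpha X_3\gamma_\beta$. The four-dimensional contraction identities give
\begin{equation}\label{dirac}
[\slashed a,\slashed b,\slashed c]=-8(a\cdot c)\slashed b,\qquad [1,\slashed b,\slashed c]=4\slashed c\slashed b,\qquad [\slashed a,1,\slashed c]=4\slashed c\slashed a,\qquad [\slashed a,\slashed b,1]=4\slashed b\slashed a .
\end{equation}
Entries containing $T$ follow by anticommuting $\gamma_5$. Replacing $1$ by $\Phi$ gives $-4\slashed c\Phi\slashed b$, $4\slashed c\Phi\slashed a$ and $-4\slashed b\Phi\slashed a$. These average to multiples of $\gamma_\alpha\Phi\gamma_\alpha=0$.

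\subsection{Terms linear in the mass}

At $f=0$ the integrand is
\begin{equation}\label{massterm}
4\mt\,(\Delta_1\slashed s_3\slashed s_2+\Delta_2\slashed s_3\slashed s_1+\Delta_3\slashed s_2\slashed s_1),
\end{equation}
so $B_1=\frac12\sum_c\Box(\Delta_c\,s_a\cdot s_b)$. Using \eqref{gram},
\begin{equation}
\begin{aligned}
\Box(\Delta_c\,s_a\cdot s_b)=-4\delta_c\,s_a\cdot s_b+4W\big[&2-2G\Delta_a\Delta_b-2G\Delta_c(\theta_a\Delta_a+\theta_b\Delta_b)\\
&-(\Delta_a+\Delta_b)\,q_a\cdot q_b+\Delta_c\,q_c\cdot(q_a+q_b)\big].
\end{aligned}
\end{equation}
The second line cancels in the sum over $c$, which leaves
\begin{equation}
B_1=-2\,\mathcal U+2\mathcal V+W(12-4GY-8G\Delta_1\Delta_3).
\end{equation}

The coefficient $C_0$ has two sources. The first is the star product in \eqref{massterm}. Let $\partial_i$ act on line $i$ only. The operator $\frac12f_{\mu\nu}\partial_i^\mu\partial_j^\nu$ applied to $\Delta_c\slashed s_a\slashed s_b$ averages to $\omega_{ij}\Phi/12$, where
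\begin{equation}
\omega_{ij}=-\omega_{ji}=(\delta_{\mu\rho}\delta_{\nu\lambda}-\delta_{\mu\lambda}\delta_{\nu\rho})\,\partial_i^\mu\partial_j^\nu(\Delta_cs_a^\rho s_b^\lambda).
\end{equation}
Explicitly,
\begin{equation}
\omega_{ab}=4WG\Delta_a\Delta_b,\quad \omega_{ac}=-2W\Delta_c(3q_b\cdot q_c-2\theta_aG\Delta_a),\quad \omega_{cb}=-2W\Delta_c(3q_a\cdot q_c-2\theta_bG\Delta_b).
\end{equation}
Each of the three terms of \eqref{massterm} has $\omega_{12}+\omega_{13}+\omega_{23}=W(6-4GY)$. Their total contribution to $C_0$ is thus $W(6-4GY)$.

The second source has $\mt\Delta_i$ on one line and $\frac12T(g_j)$ on another. Both $T(g)\slashed s$ and $\slashed sT(g)$ average to $\frac12(g\cdot s)\Phi$. From \eqref{dirac}, the contribution is
\begin{equation}
\Delta_1(g_3\cdot s_2-g_2\cdot s_3)+\Delta_2(g_1\cdot s_3+g_3\cdot s_1)+\Delta_3(g_1\cdot s_2-g_2\cdot s_1)=-2W[1+2u(\Delta_1+\Delta_3)].
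\end{equation}
With $z=x+y+2u$, we obtain
\begin{equation}\label{CB}
C_0-B_1=2\,\mathcal U-2\mathcal V-\frac{4u}{x^2y^2}.
\end{equation}
The last term is odd in $k$ and integrates to zero.

\subsection{Massless terms}

At $f=0$ the integrand is $-8\chi\slashed s_2$, with $\chi=s_1\cdot s_3$. It is a Dirac vector, so its star-product correction produces only the irrelevant structure $f_{\mu\nu}\gamma_\mu p_\nu$. In this subsection a prime denotes $(k+l)\cdot\partial$. Since $\Box\,\partial\cdot(p^2p)=48$,
\begin{equation}
-A_1=\frac16\Box\,\partial\cdot(\chi s_2)=\frac43\mathcal V-\frac13\mathcal U-\frac{2(3\chi'+\chi'')}{3z^2}+\frac{4\Box\chi+(\Box\chi)'}{6z},
\end{equation}
where the delta terms have been separated, $\chi=u/(xy)$ and $\Box\chi=-4(k-l)^2u/(xy)^2$. The derivatives follow from $x'=2(x+u)$, $y'=2(y+u)$, $u'=z$ and $x''=y''=u''=2z$.

The regular terms are homogeneous. We set $xy=1$ and restore a factor $(xy)^{-3/2}$ at the end. With $n=x+y$ and $z=n+2u$,
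\begin{equation}
\begin{aligned}
\chi'&=z-4u-2u^2n,\\
3\chi'+\chi''&=-3z-6zun+12u+18u^2n-8u^3(1-n^2),\\
4\Box\chi+(\Box\chi)'&=-4(n-2u)(n-2u-4u^2n).
\end{aligned}
\end{equation}

A factor $\frac12T(g_2)$ on the middle line gives $4\chi T(g_2)$. Its contribution to $E_0$ is
\begin{equation}
\partial\cdot(\chi g_2)=4\mathcal V-\frac{2\chi'}{z^2}.
\end{equation}
The same factor on the outer lines gives $4\tilde f_{\mu\nu}(s_3^\mu g_1^\nu+s_1^\mu g_3^\nu)\gamma_5\slashed s_2$. Define
\begin{equation}
Z^{\mu\nu}=s_3^\mu g_1^\nu+s_1^\mu g_3^\nu-(\mu\leftrightarrow\nu)=2\varphi\,(q_1^\mu q_3^\nu-q_3^\mu q_1^\nu),\qquad \varphi=\frac{y-x}{x^2y^2}.
\end{equation}
Because $\partial^\nu s_2^\mu$ is symmetric, the contribution to $E_0$ is
\begin{equation}
\frac13s_2^\mu\partial^\nu Z^{\mu\nu}=-\mathcal U+\frac{2}{3z}\big[3(x-y)\varphi+2G(\partial_y-\partial_x)\varphi\big]=-\mathcal U+\frac{2}{3z}(n^2-4u^2n^2+12u^2).
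\end{equation}
Adding the three pieces,
\begin{equation}\label{EA}
E_0-A_1=\frac{16}{3}\mathcal V-\frac43\mathcal U+\frac43\bigg[\frac{5un+4u^2-4u^3n}{z}+\frac{4u^3(1-n^2)-6u^2n}{z^2}\bigg].
\end{equation}

It remains to average over the angle between $k$ and $l$. For $y<x$, put $t=\tau^2=y/x$, so that $n=\tau+1/\tau$. The Chebyshev expansion $1/z=\tau\sum_j(-\tau)^jU_j(u)$ and the identity $z^{-2}=-\partial_nz^{-1}$ give
\begin{equation}
\begin{gathered}
\Big\langle\frac uz\Big\rangle=-\frac t2,\qquad \Big\langle\frac{u^2}{z}\Big\rangle=\frac{\tau(1+t)}{4},\qquad \Big\langle\frac{u^3}{z}\Big\rangle=-\frac{t(2+t)}{8},\\
\Big\langle\frac{u^2}{z^2}\Big\rangle=\frac{t(1+3t)}{4(1-t)},\qquad \Big\langle\frac{u^3}{z^2}\Big\rangle=-\frac{\tau t(1+t)}{2(1-t)} .
\end{gathered}
\end{equation}
The two fractions in \eqref{EA} average to $\frac12\tau(1+t)(t-1)$ and $\frac12\tau(1+t)(1-4t)$. The regular part is therefore $-2\tau(t+t^2)(xy)^{-3/2}$. With the measure $xy\,dx\,dy$ and the equal contribution of $y>x$, it integrates to $-4\int dx\,d\,(N_1+N_2)$. The delta terms of \eqref{CB} and \eqref{EA} add up to $\frac23\mathcal U+\frac{10}{3}\mathcal V$. This proves \eqref{crossed}.

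\section{Comparison with known kernels}\label{appb}

For two different propagators, the symmetric bilinear form belonging to \eqref{H} is
\begin{equation}
m^2\int_0^\infty\!\!\int_0^\infty dx\,dy\;d_1(x)\,d_2(y)\Big[\lambda_0\,\delta(x-y)+\frac{\sum_{n\geq1}\lambda_nt^n}{\max(x,y)}\Big],\qquad t=\frac{\min(x,y)}{\max(x,y)},
\end{equation}
with $(\lambda_0,\lambda_1,\lambda_2)=(\frac54,-\frac14,-\frac74)$ and no further terms. The approximate kernel $G^{(6c2)}$ of \cite{BLP}, fitted to the expansions of \cite{KLMS}, has this form with $\lambda_0=0$ and
\begin{equation}
(\lambda_1,\lambda_2,\lambda_3)=\frac{\big(1855-188\pi^2,\;988\pi^2-9765,\;24(435-44\pi^2)\big)}{4(32\pi^2-315)} .
\end{equation}

Take $d_i=1/(x+M_i^2)$. For $M_1=M_2$, Eq.~\eqref{zeta} shows that both kernels give the coefficient $\frac{49}{8}-\frac{2\pi^2}{3}$. For $M_2\gg M_1$, the form tends to
\begin{equation}
\frac{m^2}{M_2^2}\bigg\{\Big[\lambda_0+\sum_{n\geq1}\lambda_n\Big(\frac1n+\frac1{n+1}\Big)\Big]\ln\frac{M_2^2}{M_1^2}+\sum_{n\geq1}\lambda_n\Big[\frac1{(n+1)^2}-\frac1{n^2}\Big]\bigg\}.
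\end{equation}
Both kernels give $-\frac7{12}$ for the coefficient of the logarithm and $\frac{31}{72}$ for the constant. These three numbers, including $H_0$, are thus implicit in \cite{KLMS,BLP}, and they independently confirm all three coefficients of \eqref{H}. The exact kernel differs from the fit, most visibly by its delta function.

The single logarithm quoted in \eqref{K3} can be tested against the four-loop contribution of a heavy lepton of mass $M$, Eq.~(3) of \cite{KLMS2}. Three terms make up the coefficient of $(m^2/M^2)\ln(M^2/m^2)$ there. The one-loop heavy bubble has slope $\frac1{15}$, with mean $\ln(s/M^2)$ equal to $\frac{77}{30}$, and is folded with $K_3$. The two-loop bubble has slope $\frac{41}{162}$ and is folded with $K_2$, or with $K_1$ and the running of its inner coupling. The light-by-light term $\frac32\zeta_3-\frac{19}{16}$ \cite{LR} acquires the factor $1-2$ from its three couplings and the dipole exponent. The sum is
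\begin{equation}
\frac1{15}\Big[\frac{1301}{144}-\frac{19\pi^2}{9}+\frac{359}{36}\cdot\frac{77}{30}\Big]+\frac{41}{162}\Big[\frac19-\frac{23}{18}\Big]-\Big[\frac32\zeta_3-\frac{19}{16}\Big]=\frac{38891}{12150}-\frac{19\pi^2}{135}-\frac32\zeta_3 ,
\end{equation}
which is the published value.

\end{document}
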